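\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\let\p\partial
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{m-lemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Long doubles and psc-bordism]{Minimal hypersurfaces in long doubles and\\
bordism of positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y_0,g_0)$ and $(Y_1,g_1)$ be closed manifolds of positive scalar
curvature (psc) and of dimension $3\leq n\leq 7$ which are psc-bordant
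over the circle. By a theorem of Botvinnik and Kazaras, some such
bordism contains a hypersurface, dual to the map to the circle, which is
again a psc-bordism. We give a short proof in which volume is minimized
only in closed manifolds. A minimizer in a long double of the bordism is
nearly a cylinder somewhere along the neck. We cut it there and continue
it by an exact cylinder, on which the required metric can be written
down. The same argument covers all $n\leq 7$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{The Schoen-Yau technique}
We write $R_g$ for the scalar curvature of a metric $g$ and $H_g$ for the
mean curvature of the boundary. Schoen and Yau \cite{SY} discovered that
a closed two-sided stable minimal hypersurface in a psc-manifold of
dimension at least three is conformal to a psc-manifold. Such
hypersurfaces are found by minimizing volume in a homology class.

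In this paper hypersurfaces are smooth, embedded and oriented, and may be
disconnected or empty. A \emph{cycle} is an integral current without
boundary, and a \emph{minimizer} of a homology class is a cycle of least
mass $\M$ in that class. A cycle of codimension one is \emph{smooth} if
it equals $\sum m_aS_a$ for disjoint connected hypersurfaces $S_a$ and
integers $m_a\geq1$. The components of a smooth minimizer are stable
minimal.

\begin{theorem}\label{thm:exist}
Let $(M,g)$ be a closed oriented Riemannian manifold and $\alpha$ an
integral homology class of codimension one.
\begin{enumerate}
\item[(a)] {\rm(See \cite[5.1.6, 5.4.15]{F}, \cite[\S37]{Si}.)} The class
$\alpha$ has a minimizer. If $\dim M\leq 7$, all of its minimizers are smooth.
\item[(b)] {\rm(Smale \cite{Sm}; see also \cite[Theorem 1.2]{CMS}.)} If
$\dim M=8$, there are metrics arbitrarily $C^\infty$-close to $g$ for
which $\alpha$ has a smooth minimizer.
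\end{enumerate}
\end{theorem}

\subsection{Hypersurfaces in a psc-bordism}
Botvinnik and Kazaras \cite{BK} proved that the Schoen-Yau construction
respects the following relation.

\begin{definition}\label{def:bordism}
For $i=0,1$, let $(Y_i,g_i)$ be a closed oriented psc-manifold with a map
$\gamma_i:Y_i\to S^1$. A \emph{psc-bordism}
$(Z,\bar g,\bar\gamma):(Y_0,g_0,\gamma_0)\rightsquigarrow(Y_1,g_1,\gamma_1)$
consists of a compact oriented manifold $Z$ with $\p Z=Y_0\sqcup-Y_1$, a
psc-metric $\bar g$ equal to $g_i+dt^2$ near $Y_i$, and a map
$\bar\gamma:Z\to S^1$ extending $\gamma_0\sqcup\gamma_1$. Omitting the
maps gives the notion of a psc-bordism $(Y_0,g_0)\rightsquigarrow(Y_1,g_1)$.
\end{definition}

Let $\alpha_i\in H_{n-1}(Y_i;\Z)$ and $\bar\alpha\in H_n(Z,\p Z;\Z)$ be the
Poincar\'e duals of $[\gamma_i]$ and $[\bar\gamma]$, where $n=\dim Y_i$.
Our purpose is to give a short proof of their main result.

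\begin{theorem}[{\cite[Theorem 5]{BK}}]\label{thm:main}
Suppose that $(Y_0,g_0,\gamma_0)$ and $(Y_1,g_1,\gamma_1)$ are psc-bordant
and $3\leq n\leq7$. Then one can choose a psc-bordism $(Z,\bar g,\bar\gamma)$
between them, a properly embedded hypersurface $W\subset Z$ and a metric
$\bar h$ on $W$ with the following properties:
\begin{enumerate}
\item[(i)] $W$ represents $\bar\alpha$;
\item[(ii)] $X_i=\p W\cap Y_i$ represents $\alpha_i$ for $i=0,1$;
\item[(iii)] $R_{\bar h}>0$, $H_{\bar h}\equiv0$, and $h_i=\bar h|_{X_i}$
satisfies $R_{h_i}>0$; moreover, $h_0\sqcup h_1$ extends to a psc-metric on
$W$ which is a product near $\p W$, so that $W$ is a psc-bordism
$(X_0,h_0)\rightsquigarrow(X_1,h_1)$;
\item[(iv)] $\bar h$ is conformal to $\bar g|_W$.
\end{enumerate}
\end{theorem}

\begin{rem}
The metric in (iii) which is a product near $\p W$ has the same boundary
values as $\bar h$, but we do not assert that it equals $\bar h$. In
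\cite{BK} it is likewise a second metric, supplied by
\cite[Corollary B]{AB} after a change of conformal class.
\end{rem}

One can also prescribe $\p W$ up to a small error. The following
complement, proved in Appendix \ref{app}, recovers the remark after
\cite[Theorem 5]{BK} and \cite[Corollary 1]{BK}.

\begin{cor}\label{cor}
Let $S_i$ be any minimizer of $\alpha_i$, regarded as a manifold by repeating
each component according to its multiplicity. In Theorem \ref{thm:main} one may
take $X_i$ arbitrarily $C^\infty$-close to $S_i$. Furthermore, $S_0$ and $S_1$
carry psc-bordant psc-metrics conformal to the induced ones.
\end{cor}

The proof in \cite{BK} attaches long collars to $Z$, minimizes with free
boundary, and shows that the minimizers converge to a cylinder up to the
boundary. It uses free boundary regularity, curvature estimates, a
perturbation making the minimizer in $\p Z$ unique, and the conformal
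cobordism theorem of Akutagawa and Botvinnik \cite{AB}. For $n=7$ it also
reworks Smale's argument equivariantly. We need none of these, because $W$
does not have to be minimal. It is enough that the operator $-2\Delta+R$ be
positive on it, and this condition survives perturbation and gluing. So we
may minimize in a closed double of $Z$, where Theorem \ref{thm:exist} applies
as it stands, and cut the minimizer wherever it is nearly cylindrical. The
pigeonhole principle finds such a place. This is the Main Lemma of Section
\ref{sec3}. Section \ref{sec:collar} then writes down a conformal psc-metric
with minimal boundary and a psc-metric with product boundary. Section
\ref{sec:fold} serves only to make the conformal metric restrict to a
psc-metric on the boundary as well. The results we quote from geometric
measure theory are Theorems \ref{thm:exist} and \ref{thm:compact}.

The idea of combining a long collar with the coarea formula is due to
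Botvinnik and Kazaras, who also use doubles in their appendix. The use of a
Jacobi eigenfunction as a weight goes back to \cite{FCS,GL83}, and slowly
varying collars to \cite{GL80}. Lemma \ref{lem:weight} is an elementary
relative of the conformal constructions on long ends in \cite{AB,KRS,FK}.
The folding in Section \ref{sec:fold} is one-dimensional convex integration
in the sense of Nash and Gromov \cite{Gr}. There we control the scalar
curvature by fixing the mean curvature of the slices, as in the collars of
Mantoulidis and Schoen \cite{MS}.

\section{Preliminaries}\label{sec2}

\subsection{Convergence of minimizers}
We use the standard interior compactness theorem.

\begin{theorem}\label{thm:compact}
{\rm(See \cite[\S\S24, 27, 34, 37]{Si}.)}
Let $M$ be an oriented manifold without boundary, and let $g_j\to g$ smoothly
on compact sets. Let $T_j$ be cycles of codimension one and uniformly bounded
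mass, not necessarily compactly supported, with
$\M_{g_j}(T_j)\leq\M_{g_j}(T_j+\p B)$ for all compactly supported integral
currents $B$. Then a subsequence converges weakly to a cycle $T$ with
$\M_g(T)\leq\liminf\M_{g_j}(T_j)$. If $T=\sum m_aS_a$ is smooth, then on each
compact set $T_j$ is eventually a sum of ordered normal graphs, $m_a$ of them
over $S_a$, which tend smoothly to zero.
\end{theorem}

The last assertion is the De Giorgi-Allard regularity theorem, applied to each
of the nested minimizing boundaries into which $T_j$ locally decomposes;
compare \cite[\S2.2]{CMS}.

To remove multiplicities, define a \emph{push-off} of a compact smooth cycle
$\sum m_aS_a$ to be a hypersurface consisting of $m_a$ disjoint normal graphs
over each $S_a$. We call it \emph{close} if the graphs are $C^\infty$-small.
A push-off is homologous to the cycle.

\subsection{The operator $-2\Delta+R$}
On a Riemannian manifold $V$ without boundary, put
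\[
P=-2\Delta+R_V,\qquad Q(\phi)=\int_V\bigl(2|\nabla\phi|^2+R_V\phi^2\bigr),\qquad
\lambda(V)=\inf_{0\neq\phi\in C^\infty_c(V)}\frac{Q(\phi)}{\int_V\phi^2}.
\]
Passing to an open subset, or to the product with an interval, does not
decrease $\lambda$. If $V$ has bounded curvature, a uniformly $C^2$-small
change of the metric changes $\lambda$ only slightly.

\begin{lemma}\label{lem:stable}
Let $S$ be a closed two-sided stable minimal hypersurface in a closed manifold
$(M,g)$, with second fundamental form $A$. Then $\lambda(S)\geq\min R_g$, and
there is a function $\varphi>0$ on $S$ with $P\varphi\geq(|A|^2+R_g)\varphi$.
\end{lemma}
\begin{proof}
By the Gauss equation, $P-|A|^2-R_g=2(-\Delta-\Ric(\nu,\nu)-|A|^2)$. Stability
says that this operator is non-negative. Let $\varphi$ be its positive first
eigenfunction on each component.
\end{proof}

Next comes the IMS localization formula, see \cite[Section 3.1]{CFKS}.

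\begin{lemma}\label{lem:ims}
If $t:V\to\R$ is $1$-Lipschitz, $a\in\R$ and $\ell>0$, then
\[
\lambda(V)\geq\min\bigl\{\lambda(\{t<a+\ell\}),\ \lambda(\{t>a\})\bigr\}-8\ell^{-2}.
\]
\end{lemma}
\begin{proof}
Let $\vartheta(t)$ rise from $0$ to $\pi/2$ within a compact part of
$(a,a+\ell)$, with $|\vartheta'|\leq2/\ell$. The functions $\phi\cos\vartheta$
and $\phi\sin\vartheta$ are supported in the two open sets, and
\[
Q(\phi)=Q(\phi\cos\vartheta)+Q(\phi\sin\vartheta)-2\int_V|\nabla\vartheta|^2\phi^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
Let $V$ be the union of a compact part and a Riemannian cylinder
$X\times[0,\infty)$ over a closed manifold $X$, and suppose $\lambda(V)>0$. Let
$\varphi>0$ be a function on $X$ with $P\varphi>0$. Then there is a function
$u>0$ on $V$ with $Pu>0$ and $u(x,t)=\varphi(x)$ for large $t$.
\end{lemma}
\begin{proof}
Let $u_0>0$ be smooth on $V$ and equal to $\varphi$ on the cylinder. Choose
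$F\geq0$ in $C_c^\infty(V)$ with $Pu_0+F>0$. Since $\lambda(V)>0$ and $R_V$ is
bounded, $Q$ is coercive on $H^1(V)$. Thus $Q(w)-2\int Fw$ has a unique
minimizer $w$, which is smooth and solves $Pw=F$. Replacing $w$ by $|w|$ does
not increase the functional, so $w\geq0$. As $w\in L^2$, interior elliptic
estimates show that $w\to0$ in $C^2$ along the cylinder. Put $u=u_0+\chi w$,
where the cutoff $\chi$ falls from $1$ to $0$ on $X\times[a,a+1]$ with a fixed
profile. Then $Pu=Pu_0+F>0$ up to $t=a$, and beyond it $Pu=P\varphi+o(1)>0$
when $a$ is large.
\end{proof}

\subsection{Scalar curvature of a collar}
Let $G$ be a metric on $X\times I$, where $\dim X=n-1$ and $\tau$ is the
coordinate on the interval $I$. Denote by $k$ the metric of the slices
$X\times\{\tau\}$. Write their unit normal as $\eta=N^{-1}(\p_\tau-b)$, with
$N>0$ and $b$ tangent to $X$. Their second fundamental form is
$K=\frac1{2N}(\p_\tau k-\mathcal L_bk)$; let $H$ be its trace and $K^\circ$ its
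trace-free part. The Gauss equation and the variation formula
$\eta(H)=-N^{-1}\Delta_kN-|K|^2-\Ric(\eta,\eta)$ give
\begin{equation}\label{eq:slice}
R_G=R_k-2\,\frac{\Delta_kN}{N}-|K^\circ|^2-\frac n{n-1}H^2-2\,\eta(H).
\end{equation}

\section{Hypersurfaces with a cylindrical end}\label{sec3}

\subsection{Main existence result}
Fix a psc-bordism $(Z,\bar g,\bar\gamma)$ between the triples of Theorem
\ref{thm:main}. Let $(Y,g)$ be its whole boundary, and let
$\alpha=\p\bar\alpha\in H_{n-1}(Y;\Z)$, the class dual to $[\bar\gamma|_Y]$. Put
$Z_\infty=Z\cup(Y\times[0,\infty))$ and extend $\bar\gamma$ independently of the
cylinder coordinate $t$. We extend $t$ to $Z$ as a constant, and translate it
whenever convenient.

\begin{definition}\label{def:fill}
A closed hypersurface $X\subset Y$ is \emph{fillable} if there are a psc-metric
$\bar g'$ on $Z_\infty$ and a properly embedded hypersurface
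$V\subset Z_\infty$ dual to $[\bar\gamma]$ such that
\begin{enumerate}
\item[$\bullet$] $\bar g'=g+dt^2$ and $V=X\times\R$ for large $t$;
\item[$\bullet$] $\lambda(V)>0$ for the metric induced by $\bar g'$.
\end{enumerate}
\end{definition}

\begin{m-lemma}
The class $\alpha$ has a minimizer $S$ all of whose sufficiently close push-offs
are fillable.
\end{m-lemma}

\subsection{Proof of the Main Lemma}
After rescaling, $R_{\bar g}>10$, and hence $R_g>10$. Let $m$ be the least mass
in the class $\alpha$.

\medskip\noindent\textbf{Step 1.} \emph{A slab of small mass.}
For $j=1,2,\dots$ form the closed manifold
\[
D_j=Z\cup\bigl(Y\times[0,4j]\bigr)\cup(-Z).
\]
The metric $\bar g$ and the map $\bar\gamma$ extend to $D_j$ by doubling.
Represent $\bar\alpha$ by a relative cycle whose boundary is a minimizer of
$\alpha$, and join it to its mirror image by the cylinder over this boundary.
The result is dual to the doubled map and has mass $4jm+C$, with $C$ independent
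of $j$.

By Theorem \ref{thm:exist}, its class has a smooth minimizer $T_j$ for some
metric $\bar g_j$ with $\|\bar g_j-\bar g\|_{C^j}\leq j^{-2}$. (For $n\leq6$ take
$\bar g_j=\bar g$.) Masses in the two metrics agree up to a factor $1+O(j^{-2})$,
so $\M_{\bar g}(T_j)\leq4jm+C'$. The neck contains $j$ disjoint open slabs of
length $4$. In one of them, therefore, $T_j$ has mass at most $4m+C'/j$.
Translate $t$ so that this slab is $Y\times(0,4)$. By Theorem \ref{thm:compact},
a subsequence of the $T_j$ converges there to a cycle $T$ with $\M(T)\leq4m$.

\medskip\noindent\textbf{Step 2.} \emph{The limit is a cylinder.}
Almost every slice of $T_j$ by a level of $t$ represents $\alpha$. Hence, for a
closed $(n-1)$-form $\omega$ on $Y$ and $\chi\in C_c^\infty(0,4)$,
\[
T_j\bigl(\chi(t)\,dt\wedge\omega\bigr)=\langle\omega,\alpha\rangle\int\chi\,dt.
\]
This identity passes to $T$. The group $H_{n-1}(Y;\Z)\cong H^1(Y;\Z)$ has no
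torsion, so almost every slice $T_t$ of $T$ represents $\alpha$. By the coarea
formula,
\[
4m\leq\int_0^4\M(T_t)\,dt=\int|\nabla^Tt|\,d\|T\|\leq\M(T)\leq4m.
\]
Thus $|\nabla^Tt|=1$, that is, $\p_t$ is tangent to $T$ almost everywhere. Since
also $\p T=0$, Cartan's formula gives
$T(\mathcal L_{\p_t}\zeta)=T(d\iota_{\p_t}\zeta)+T(\iota_{\p_t}d\zeta)=0$ for every
test form $\zeta$. So $T$ is invariant under translation, and $T=S\times(0,4)$
for a cycle $S$ of mass $m$ in the class $\alpha$. As $\dim Y\leq7$, this
minimizer $S=\sum m_aS_a$ is smooth.

\medskip\noindent\textbf{Step 3.} \emph{Straightening.}
By Theorem \ref{thm:compact}, in $Y\times[1,3]$ the cycles $T_j$ consist of graphs
over the $S_a\times[1,3]$ which tend smoothly to zero. For large $j$ we have
$R_{\bar g_j}>10$, so each component of $T_j$ has $\lambda>10$ by Lemma
\ref{lem:stable}. Choose push-offs $\Sigma_j$ of $T_j$ so close that both
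properties persist. Since $\Sigma_j$ is embedded, its graphs over
$S_a\times[1,3]$ are strictly ordered: $\xi_j^1<\dots<\xi_j^{m_a}$. Let $X$ be a
push-off of $S$, given over $S_a$ by functions $c^1<\dots<c^{m_a}$.

Cut $D_j$ at $t=3$, keep the side containing $Z$, and attach $Y\times[3,\infty)$.
This is a copy of $Z_\infty$. Fix a cutoff $\chi(t)$ which rises from $0$ to $1$
within a compact part of $(2,3)$, and put
$\bar g'=(1-\chi)\bar g_j+\chi\bar g$. This is a psc-metric for large $j$. Let
$V$ agree with $\Sigma_j$ for $t\leq2$, and for $t\geq2$ let it consist of the
graphs of
\[
(1-\chi)\,\xi_j^p+\chi\,c^p,\qquad p=1,\dots,m_a.
\]
These functions are still strictly ordered, so $V$ is embedded. It is dual to
$[\bar\gamma]$, because this holds in $\{t<2\}$, whose inclusion in $Z_\infty$ is
a homotopy equivalence.

The part $V\cap\{t<2\}$ is open in $\Sigma_j$, so it has $\lambda\geq10$. If $j$
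is large and $X$ is close, each sheet of $V\cap\{t>1\}$ is uniformly $C^2$-close,
as a Riemannian manifold, to some $S_a\times(1,\infty)$. Since $\lambda(S_a)>10$
by Lemma \ref{lem:stable}, this part has $\lambda\geq9$. Lemma \ref{lem:ims} with
$a=\ell=1$ yields $\lambda(V)\geq1$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

\subsection{An explicit collar}\label{sec:collar}
Let $S$ be given by the Main Lemma. The strict inequality
$P\varphi>|A|^2\varphi$ from Lemma \ref{lem:stable} persists on close push-offs
of $S$. Fix such a push-off $X$ which is fillable, with $\bar g'$ and $V$ as in
Definition \ref{def:fill}. From now on $h$ and $A$ denote the metric and second
fundamental form of $X\subset Y$. For $v=\log\varphi$ we have
\begin{equation}\label{eq:v}
R_h-2\Delta v-2|\nabla v|^2>|A|^2\quad\text{on }X.
\end{equation}
Let $u$ be the function of Lemma \ref{lem:weight}, and extend $v$ to $V$ as
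$\log u$. Translate $t$ so that $\bar g'=g+dt^2$, $V=X\times\R$ and $v=v(x)$ for
$t\geq-2$. The conformal metric $G_0=e^{2v/(n-1)}\bar g'|_V$ is psc, since
\[
e^{2v/(n-1)}R_{G_0}=R_V-2\Delta v-\frac{n-2}{n-1}|\nabla v|^2\geq\frac{Pu}{u}>0.
\]

We now deform $G_0$ to a product along the end. Write $\tau$ for the coordinate $t$
on $V$. Choose a smooth function $\Theta:\R\to[\frac1{n-1},\frac1{n-2}]$ equal to
$\frac1{n-1}$ on $(-\infty,0]$ and to $\frac1{n-2}$ on $[\frac12,\infty)$. For
$L>1$ define a metric on $X\times[-1,L]$ by
\begin{equation}\label{eq:G}
G=e^{2\theta v}h+e^{2\mu v}d\tau^2,\qquad \theta=\Theta(\tau/L),\quad
\mu=1-(n-2)\theta\geq0.
\end{equation}
It equals $G_0$ for $\tau\leq0$, so it extends by $G_0$ to
$V_L=V\cap\{\tau\leq L\}$. Near $\tau=L$ it is the product
$e^{2v/(n-2)}h+d\tau^2$. With $k=e^{2\theta v}h$ and $N=e^{\mu v}$, the formulas
for a conformal change on $X$ give
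\[
e^{2\theta v}\Bigl(R_k-2\,\frac{\Delta_kN}N\Bigr)=R_h-2\Delta v-c\,|\nabla v|^2,
\]
where
\[
c=(n-2)(n-3)\theta^2+2(n-3)\theta\mu+2\mu^2\leq2\bigl((n-2)\theta+\mu\bigr)^2=2.
\]
Furthermore $K^\circ=0$, while $H$ and $\eta(H)$ are $O(1/L)$. By
\eqref{eq:slice} and \eqref{eq:v}, we can fix $L$ so large that
\begin{equation}\label{eq:margin}
R_G>e^{-2\theta v}|A|^2\quad\text{on }X\times[-1,L].
\end{equation}
Thus the hypersurface $V_L\subset\{t\leq L\}$ is a psc-bordism with the metric $G$.
It also carries the conformal psc-metric $G_0$, for which its boundary is totally
geodesic.

\subsection{Folding the collar}\label{sec:fold}
It remains to give the conformal metric the boundary values of $G$. To do this we
re-embed $X\times[0,L]$ as a fine zigzag near $X\times\{0\}$.

\begin{lemma}\label{lem:fold}
Let $G=e^{2f}(h+\rho^2d\tau^2)$ be a metric on $X\times[-1,L]$ with $\rho>0$,
$\rho=1$ for $\tau\leq0$, and $R_G>e^{-2f}|A|^2$. Then there are an embedding
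$F:X\times[-1,L]\to Y\times[-1,0]$ and a psc-metric $\bar h$ conformal to
$F^*(g+dt^2)$ such that
\begin{enumerate}
\item[(a)] near $\tau=-1$, the map $F$ is the inclusion and $\bar h=G$;
\item[(b)] $F(x,L)=(x,0)$, and $F$ meets $Y\times\{0\}$ only there, orthogonally;
\item[(c)] $\bar h$ and $G$ induce the same metric and mean curvature on
$X\times\{L\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The embedding.} In Fermi coordinates around $X$ we have $g=h_s+ds^2$, with
$h_0=h$ and $\p_sh_s|_{s=0}=2A$. Put $z=t+is$, so that $g+dt^2=h_s+|dz|^2$.

For $j=1,2,\dots$ let $L_j=L-1/j$. Choose a smooth function
$\beta_j:[-1,L]\to[0,\pi)$, supported in $(0,L_j)$, with
\begin{equation}\label{eq:beta}
\Bigl\|\int_\tau^{L_j}\rho(\cdot,\sigma)\,e^{i\beta_j(\sigma)}d\sigma\Bigr\|_{C^j(X)}
<\frac{\min\rho}{j}\qquad\text{for }0\leq\tau\leq L_j.
\end{equation}
Such a function exists. Indeed, \eqref{eq:beta} holds for a step function which
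alternates between $0$ and $\pi$ on sufficiently short equal intervals, and it
persists under $L^1$-approximation. The imaginary part of \eqref{eq:beta} shows
that $\int\sin\beta_j<1/j$. For large $j$ define
\[
F_j(x,\tau)=(x,z_j(x,\tau)),\qquad
z_j(x,\tau)=-\int_\tau^L\rho(x,\sigma)\,e^{i\beta_j(\sigma)}d\sigma .
\]
The velocity $\p_\tau z_j=\rho e^{i\beta_j}$ is non-zero and has argument in
$[0,\pi)$, so its integral over an interval never vanishes. Hence $F_j$ is an
embedding. It satisfies (b), because $\beta_j=0$ on $[L_j,L]$ and \eqref{eq:beta}
gives $\mathrm{Re}\,z_j<0$ for $\tau<L$.

\emph{The metric.} On $X\times[0,L]$, let $o(1)$ denote a quantity which tends to
zero in $C^\infty(X)$, uniformly in $\tau$, as $j\to\infty$. Nothing is implied about
its $\tau$-derivatives. Then $z_j=o(1)$, while $\p_\tau z_j$ is bounded in
$C^\infty(X)$ and has modulus $\rho$. With $s_j=\mathrm{Im}\,z_j$ we obtain
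\[
G_j:=e^{2f}F_j^*(g+dt^2)=e^{2f}\bigl(h_{s_j}+|dz_j|^2\bigr)=G+o(1).
\]
We use the notation of \eqref{eq:slice}, with a subscript $j$ for $G_j$. Thus
$k_j=k+o(1)$, $N_j=N+o(1)$ and $b_j=o(1)$, where $k=e^{2f}h$ and $N=e^f\rho$.
Differentiating $k_j=e^{2f}(h_{s_j}+|d_xz_j|^2)$ gives
$\p_\tau k_j=\p_\tau k+2e^{2f}\rho\sin\beta_j\,A+o(1)$, and so
$K_j=K+e^f\sin\beta_j\,A+o(1)$. As $K^\circ=0$, it follows that
\begin{equation}\label{eq:K}
|K_j^\circ|^2\leq e^{-2f}|A|^2+o(1),\qquad
H_j-H=e^{-f}\sin\beta_j\,\tr_hA+o(1).
\end{equation}

The only term of \eqref{eq:slice} not under control is $\eta_j(H_j)$. We correct it
by a conformal change. In the metric $w^{-2}G_j$ the slices have mean curvature
$wH_j-(n-1)\eta_j(w)$. This equals $H$ if $w=w_j$ solves the linear transport
equation
\begin{equation}\label{eq:transport}
(n-1)\,\eta_j(w_j-1)=H_j\,(w_j-1)+(H_j-H),\qquad w_j|_{\tau=L}=1.
\end{equation}
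The coefficients $N_j$, $b_j$, $H_j$ are bounded in every $C^r(X)$. By \eqref{eq:K}
and $\int\sin\beta_j\to0$, the source $H_j-H$ tends to zero in
$L^1([0,L];C^r(X))$. Gronwall's inequality along the flow of $\p_\tau-b_j$, applied to
\eqref{eq:transport} and its derivatives along $X$, gives $w_j=1+o(1)$.

Put $\bar h_j=w_j^{-2}G_j$. Its slice metric, its function $N$ and its unit normal
differ from those of $G$ by $o(1)$. Its slices have exactly the mean curvature $H$,
a smooth function independent of $j$, and the square norm of their trace-free second
fundamental form is $w_j^2|K^\circ_j|^2$. So \eqref{eq:slice} and \eqref{eq:K} yield
\[
R_{\bar h_j}\geq R_G-e^{-2f}|A|^2+o(1)>0\quad\text{on }X\times[0,L]
\]
for large $j$. Property (c) holds by construction.

\emph{The inner end.} On $X\times[-1,0]$ we have $z_j=\tau+z_j(x,0)$. There $F_j$
tends to the inclusion, and the continuation of $w_j$ by \eqref{eq:transport} tends
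to $1$, smoothly in all variables. Using a fixed cutoff on $[-1,-\frac12]$, make
$F_j$ the inclusion and $w_j=1$ near $\tau=-1$. For large $j$ the scalar curvature
stays positive. The map stays an embedding, since it is close to the inclusion on
$X\times[-1,0]$ and the altered part lies in $\{t<-\frac14\}$, which the image of
$X\times[0,L]$ does not reach. This gives (a).
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. The psc-bordism is
$\{t\leq0\}\subset Z_\infty$, with the metric $\bar g'$ and the map $\bar\gamma$. By
\eqref{eq:margin}, Lemma \ref{lem:fold} applies to \eqref{eq:G} with $f=\theta v$ and
$\rho=e^{(\mu-\theta)v}$. Let
\[
W=\bigl(V\cap\{t\leq-1\}\bigr)\cup F\bigl(X\times[-1,L]\bigr),
\]
and extend $\bar h$ over the first part by $G_0$. The hypersurface $W$ is properly
embedded and agrees with $V$ in $\{t<-1\}$, so it is dual to $[\bar\gamma]$. Its
boundary is $X$, which represents $\alpha$. This proves (i) and (ii). The metric
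$\bar h$ is psc and conformal to $\bar g'|_W$. The map $F$ identifies $W$ with $V_L$,
on which $G$ is a psc-metric that is a product near the boundary. By Lemma
\ref{lem:fold}(c), $H_{\bar h}\equiv0$, and $\bar h|_X=G|_X=e^{2v/(n-2)}h$ is a
psc-metric. This proves (iii) and (iv). \qed

\appendix
\section{Prescribing the boundary}\label{app}

This appendix proves Corollary \ref{cor} and is not used in the proof of Theorem
\ref{thm:main}. Let $S^*$ be any minimizer of $\alpha$, with support $E$. We show that
$S^*$ has arbitrarily close fillable push-offs.

\subsection{Fixing the support}
We first arrange that the minimizer $S$ of the Main Lemma is supported in $E$. Choose a
smooth function $\psi\geq0$ on $Y$ with zero set $E$, and a cutoff $\chi(t)$ rising from
$0$ to $1$. If $\psi$ is $C^2$-small, then $e^{2\chi\psi}g+dt^2$ is a psc-metric on a
cylinder leading from $g$ to $g'=e^{2\psi}g$. Attach this cylinder to $Z$ and apply the
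Main Lemma. The resulting $g'$-minimizer $S$ satisfies
\[
\M_{g'}(S)\leq\M_{g'}(S^*)=\M_g(S^*)\leq\M_g(S),
\]
which forces $\psi=0$ on $S$. In Step 3, return from $g'$ to $g$ by the reversed
cylinder, placed in $\{t>3\}$. This does not change the metric of $S_a\times(1,\infty)$,
so the estimate of $\lambda(V)$ is unaffected. Thus all close push-offs of $S$ are
fillable for the metric $g$.

\subsection{Fixing the multiplicities}
By the constancy theorem, $S^*-S=\p\Omega$ for an integer combination $\Omega$ of the
components of $Y\setminus E$. With suitable orientations, the pieces
$S\times(-\infty,0]$, $\Omega\times\{0\}$ and $S^*\times[0,\infty)$ form a cycle in
$Y\times\R$. In Fermi coordinates, a neighborhood of $E\times\{0\}$ is
$E\times B_\delta$, where $B_\delta$ is the disc of radius $\delta$ in the $(s,t)$-plane.
Outside it, separate multiple sheets into parallel copies, given by constant values of
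$s$ or of $t$ in $(-\delta/2,\delta/2)$. Over each component $E_a$, as many sheets enter
$B_\delta$ as leave it. They can therefore be joined smoothly by pieces
$E_a\times\Gamma$, for disjoint oriented arcs $\Gamma\subset B_\delta$. We choose this
planar picture once and scale it by $\delta$. The result is a hypersurface
$V_\delta\subset Y\times\R$ whose ends are cylinders over push-offs $X$ of $S$ and $X^*$
of $S^*$.

We claim that $\lambda(V_\delta)>0$ for small $\delta$. On $E_a\times\Gamma$ the metric is
$h_{s(\sigma)}+d\sigma^2$, where $\sigma$ is arclength. Its slices have mean curvature
$s'H_s$, where $H_s$ is that of the parallel hypersurface of $E_a$ at distance $s$. Here
$s''=O(1/\delta)$, and $H_s=O(\delta)$ because $E_a$ is minimal. By \eqref{eq:slice}, the
scalar curvature is bounded independently of $\delta$. On each remaining piece, the
integral defining $Q$ is at least a fixed positive multiple of the squared $H^1$-norm.
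This follows from $R_g>0$ on the horizontal sheets, and from Lemma \ref{lem:stable},
applied slice by slice, on the vertical ones. Finally, the one-dimensional Sobolev
inequality along the arcs, prolonged to a fixed length, gives
$\int_{E_a\times\Gamma}\phi^2\leq C\delta\|\phi\|_{H^1}^2$. Hence
$Q(\phi)\geq(c-C'\delta)\|\phi\|^2_{H^1}$ with $c>0$ and $C'$ independent of $\delta$, which
proves the claim.

For small $\delta$ the push-off $X$ is fillable by some $V$. Glue $V$ to a translate of
$V_\delta$ along a common cylinder $X\times(a,a+\ell)$. For large $\ell$, Lemma
\ref{lem:ims} shows that $X^*$ is fillable.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $S^*=S_0-S_1$ and carry out Section \ref{sec4} with $X^*$ in place of $X$. This gives
the first assertion. As $\delta\to0$, the boundary metric $\varphi^{2/(n-2)}g|_{X^*}$
converges smoothly to $\varphi^{2/(n-2)}g|_{S^*}$, which is psc by the computation
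following \eqref{eq:G}. For small $\delta$, interpolating between these two metrics with a
fixed cutoff gives a psc-metric on a cylinder, a product near both ends. Attaching this
cylinder to $(V_L,G)$ gives the required psc-bordism.
\end{proof}

\end{document}
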